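\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SL}{SL}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ot}{\widetilde{\Or}{}^+}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Modular curves and K3 surfaces of zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex projective K3 surface of Picard rank $3$ containing a smooth rational curve. We identify its group of symplectic automorphisms with the fundamental group of the quotient of a modular or Shimura curve by an antiholomorphic involution. If $\Pic(X)\cong U\oplus\langle-2k\rangle$, the curve is $Y_0(k)$, and the group is free of a rank given by a closed formula.

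This explains an observation of Roulleau that Brandhorst and Mezzedimi left open: for $k\ge2$, the surface has zero entropy exactly when $k-1$ divides $24$. The quotient $24/(k-1)$ is, up to sign, a Fourier coefficient of a Hauptmodul, and the absolute value of this Hauptmodul cuts out the ample cone. We also show that, for $k$ prime, $\Aut(X)$ is generated by involutions if and only if $k$ divides the order of the Monster.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Borcherds lattices and the number 24}
An even hyperbolic lattice is a \emph{Borcherds lattice} if the symmetry group of its Weyl chamber is infinite and has zero entropy. This is one of the equivalent descriptions given by Brandhorst and Mezzedimi \cite{BM}, who proved with the aid of a computer that there are $194$ such lattices. Yu \cite{Yu} independently classified the corresponding K3 surfaces.

The list shows a pattern that its proof does not account for. Put
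\[L_k=U\oplus\langle-2k\rangle .\]
By a result of Nikulin \cite{Nik}, $L_k$ is a Borcherds lattice precisely for $k\in\{2,3,4,5,7,9,13,25\}$. Roulleau noticed that these are the integers $k\ge 2$ for which $k-1$ divides $24$, and this is recorded as unexplained in \cite[\S4.4]{BM}. Our first result gives the reason. Let $\eta$ be the Dedekind eta function.

\begin{theorem}\label{thm:24}
For $k\ge2$ the following are equivalent:
\begin{enumerate}[(a)]
\item $L_k$ is a Borcherds lattice;
\item the function
\[t_k(\tau)=\left(\frac{\eta(\tau)}{\eta(k\tau)}\right)^{24/(k-1)}=q^{-1}-\frac{24}{k-1}+\cdots,\qquad q=e^{2\pi i\tau},\]
is a Hauptmodul for $\Gamma_0(k)$, that is, it defines an isomorphism $X_0(k)\to\mathbb P^1$;
\item $k-1$ divides $24$.
\end{enumerate}
When they hold, the union of the mirrors of the $(-2)$-roots, viewed in the upper half-plane, is
\begin{equation}\label{eq:mirrors}
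\{\tau:\ |\eta(\tau)|=k^{1/4}\,|\eta(k\tau)|\}.
\end{equation}
\end{theorem}

The proof does not use Nikulin's list, and it enumerates no roots. The eight sets \eqref{eq:mirrors} give the mirrors of all Borcherds lattices of rank $3$, including those that do not contain $U$ (Corollary \ref{cor:all}).

\subsection{Symmetries}
Theorem \ref{thm:24} comes from a description of the symmetry group that holds whatever the entropy. Let $L$ be an even hyperbolic lattice of rank $3$ with a $(-2)$-root. Write $F_L$ for the group of symmetries of a Weyl chamber that act trivially on the discriminant group. It has finite index in the full symmetry group.

The orientation-preserving isometries of the hyperbolic plane that preserve $L$ and act trivially on its discriminant group form a Fuchsian group. Let $Y_L$ be the quotient curve and $C_L$ its smooth compactification. All $(-2)$-reflections induce the same antiholomorphic involution $\sigma$ of $C_L$. Let $g$ be the genus of $C_L$, and let $2c$ be the number of cusps not fixed by $\sigma$.

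\begin{theorem}\label{thm:structure}
The group $F_L$ is isomorphic to the topological fundamental group of $Y_L/\sigma$, and it is free of rank $g+c$. Its quotient by the subgroup generated by all elements of zero entropy is free of rank $g$.

In particular, $L$ is a Borcherds lattice if and only if $g=0$ and $c=1$.
\end{theorem}

\subsection{Consequences for K3 surfaces}
All K3 surfaces are complex and projective. Those with Picard lattice $L_k$ for some $k$ are exactly the K3 surfaces of Picard rank $3$ that have an elliptic fibration with a section. Write $g_0(k)$ for the genus of $X_0(k)$, and set
\begin{equation}\label{eq:N}
N(k)=g_0(k)+\sum_{d\mid k,\ d^2<k}\varphi\bigl(\gcd(d,k/d)\bigr),
\end{equation}
where $\varphi$ is Euler's function.

\begin{theorem}\label{thm:K3}
Let $X$ be a K3 surface with $\Pic(X)\cong L_k$, where $k\ge2$.
\begin{enumerate}[(a)]
\item The group $\Aut_s(X)$ of symplectic automorphisms is free of rank $N(k)$, and
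\[\Aut(X)\cong\Aut_s(X)\rtimes\ZZ/2\ZZ.\]
\item The group $\Aut_s(X)$ is generated by elements of zero entropy if and only if $g_0(k)=0$, that is,
\[k\in\{2,\dots,10,12,13,16,18,25\}.\]
For all other $k$ these elements generate a subgroup of infinite index.
\item If $k=p$ is prime, the quotient of $\Aut(X)$ by the subgroup generated by its involutions is free. Its rank is the genus of the Fricke quotient $X_0^+(p)$. Hence $\Aut(X)$ is generated by involutions if and only if $p$ divides the order of the Monster group.
\end{enumerate}
\end{theorem}

Several ingredients are classical. The relation between $\Or(L_k)$ and $\Gamma_0(k)$ appears, with the opposite sign of the form, in Dolgachev's description of the moduli of the mirror K3 surfaces \cite[\S7]{Dol}. The passage to fundamental groups of orbit spaces is due to Armstrong \cite{Arm}. Long, Maclachlan and Reid \cite{LMR} used the genus zero property of arithmetic reflection groups of the plane to prove their finiteness theorem.

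On the geometric side, Mezzedimi \cite{Mez} recovered Nikulin's list by an elementary divisibility argument. Hashimoto and Lee \cite{HL} obtained free automorphism groups in Picard rank $3$ from congruence subgroups of the modular group. Lattices with virtually abelian symmetry group are studied in \cite{BKM}. The equivalence of (a) and (c) in Theorem \ref{thm:24} was thus known as an equality of two lists. What we add is the mechanism behind it, the equation \eqref{eq:mirrors}, and Theorem \ref{thm:K3} for every $k\ge 2$.

These results fall short of the larger goal, a conceptual explanation of all $194$ Borcherds lattices. The method uses the complex structure of the hyperbolic plane, and we prove nothing in rank $4$ or higher.

\subsection{Strategy}
A discriminant estimate shows that $F_L$ is torsion free. The Weyl chamber is therefore the universal cover of $Y_L/\sigma$, and an Euler characteristic computes the rank of $F_L$.

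For $L_k$, the divisor of the modular function $\eta(\tau)^{24}/\eta(k\tau)^{24}$ changes sign under $\sigma$. Zero entropy then forces this function to be the $(k-1)$-th power of a Hauptmodul. The Fourier coefficients of that Hauptmodul are integers, and one of them is $-24/(k-1)$. For the converse we use the fact that every unit modulo a divisor of $24$ is its own inverse.

\subsection{Outline}
Section \ref{sec:prelim} fixes the notation and collects standard facts. Theorem \ref{thm:structure} is proved in Section \ref{sec:rank3} and Theorem \ref{thm:24} in Section \ref{sec:Lk}. The applications to K3 surfaces are in Section \ref{sec:K3}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hyperbolic lattices}
Our reference is \cite[Chapters 8 and 14]{Huy}. Let $L$ be an even lattice of signature $(1,2)$, with dual $L^\vee$ and discriminant group $A_L=L^\vee/L$. Fix a positive cone in $L\otimes\RR$. Its rays form a hyperbolic plane $\HH_L$.

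Let $\Or^+(L)$ be the group of isometries preserving the positive cone, and let $\Ot(L)$ be the kernel of its action on $A_L$. Both groups act faithfully and properly discontinuously on $\HH_L$, with finite covolume. An element preserves the orientation if and only if it has determinant $1$.

A \emph{root} is a vector $r\in L$ with $r^2=-2$. The reflection $x\mapsto x+(x.r)r$ belongs to $\Ot(L)$, and its fixed line in $\HH_L$ is the \emph{mirror} of $r$. These reflections generate the Weyl group $W(L)$.

Let $\D_L\subset L\otimes\RR$ be the closure of a Weyl chamber, and let $D_L$ be the corresponding closed convex subset of $\HH_L$. The map $D_L\to\HH_L/W(L)$ is a homeomorphism. Every isotropic vector of $L$ in the closure of the positive cone has a $W(L)$-translate in $\D_L$. The \emph{symmetry group} $\Aut(\D_L)$ is the stabilizer of $\D_L$ in $\Or^+(L)$, and
\[\Ot(L)=W(L)\rtimes F_L,\qquad F_L=\Aut(\D_L)\cap\Ot(L).\]

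\subsection{Entropy}
The entropy of an isometry is the logarithm of its spectral radius. A symmetry of infinite order has zero entropy if and only if it fixes a nonzero isotropic vector of $L$. The symmetry group of a Borcherds lattice is virtually abelian, and a Borcherds lattice contains a root. For these facts see \cite[\S3]{BM}.

\subsection{Real curves}

\begin{lemma}\label{lem:real}
Let $C$ be a compact connected Riemann surface of genus $g$, and let $\sigma$ be an antiholomorphic involution of $C$ with a fixed point. Let $Z\subset C$ be a finite invariant set, of which $2c$ points are not fixed. Then $\pi_1((C\setminus Z)/\sigma)$ is free of rank $g+c$. Its quotient by the normal closure of the loops around the $c$ interior punctures is free of rank $g$.
\end{lemma}

\begin{proof}
The fixed locus is a nonempty union of circles. So $C/\sigma$ is a compact connected surface with nonempty boundary, and its Euler characteristic is $\chi(C)/2=1-g$. Its fundamental group is therefore free of rank $g$.

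Removing a boundary point does not change the homotopy type. Removing an interior point raises the rank by one, and filling it in again kills the loop around it.
\end{proof}

\section{Symmetry groups in rank three}\label{sec:rank3}

In this section $L$ is an even lattice of signature $(1,2)$ containing a root.

\subsection{Elements of finite order}

\begin{proposition}\label{prop:torsion}
The group $F_L$ is torsion free. Every element of $\Ot(L)$ acting on $\HH_L$ as a reflection is the reflection in a root.
\end{proposition}

\begin{proof}
Let $h\in\Ot(L)$ have prime order, and let $M$ be the orthogonal complement of the invariant lattice $L^h$. We claim that $M$ contains a root.

Since $h$ fixes a vector of positive square, $M$ is negative definite of rank $1$ or $2$. Either $h$ acts on $M$ as $-1$, or it has order $3$ and $M$ has rank $2$. Thus $\det(1-h|_M)$ equals $2$ in rank $1$, and $3$ or $4$ in rank $2$.

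As $M$ is primitive, the orthogonal projection $\pi\colon L^\vee\to M^\vee$ is surjective. For $x\in L^\vee$ we have
\[(1-h)\pi(x)=(1-h)x\in L\cap(M\otimes\QQ)=M,\]
because $h$ acts trivially on $A_L$. Hence $(1-h)M^\vee\subseteq M$, and $\disc(M)$ divides $\det(1-h|_M)$.

In rank $1$ this gives $M\cong\langle-2\rangle$. In rank $2$ it gives $\disc(M)\le4$. A definite binary lattice whose shortest nonzero vector has square $-m$ has discriminant at least $3m^2/4$, so $m=2$. This proves the claim.

The case of rank $1$ is the second assertion. For the first, suppose that $h\in F_L$. Summing an orbit, we find a fixed vector in the interior of $\D_L$. It is orthogonal to $M$, and hence to a root, which is impossible.
\end{proof}

\subsection{The real curve of a lattice}
Let $\Gamma_L\subset\Ot(L)$ be the subgroup of elements of determinant $1$. Put $Y_L=\HH_L/\Gamma_L$, and let $C_L$ be the compact Riemann surface obtained by adding the cusps. The nontrivial element of $\Ot(L)/\Gamma_L$ acts on $C_L$ as an antiholomorphic involution $\sigma$. We call its fixed points \emph{real}.

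The cusps are the $\Gamma_L$-orbits of primitive isotropic vectors $e$ in the closure of the positive cone. Let $S_e$ be the stabilizer of $e$ in $\Ot(L)$.

\begin{lemma}\label{lem:cusps}
\begin{enumerate}[(a)]
\item The preimage in $\HH_L$ of the real locus of $Y_L$ is the union of the mirrors.
\item The cusp of $e$ is real if and only if $e$ is orthogonal to a root. In that case $S_e\subseteq W(L)$.
\item If the cusp of $e$ is not real, then $S_e\cong\ZZ$. If moreover $e\in\D_L$, then $S_e\subseteq F_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point of $\HH_L$ has real image exactly when it is fixed by an orientation-reversing element of $\Ot(L)$. Such an element is a reflection, so (a) follows from Proposition \ref{prop:torsion}.

The group $S_e$ acts faithfully, discretely and cocompactly on a horocycle centered at $e$. It is therefore infinite cyclic or infinite dihedral. The second case occurs exactly when $S_e$ contains an orientation-reversing element, that is, when the cusp is real. Then $S_e$ is generated by reflections, and these are reflections in roots by Proposition \ref{prop:torsion}. Conversely, a root orthogonal to $e$ gives a reflection in $S_e$. This proves (b) and the first half of (c).

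Finally, a root separating two chambers whose closures contain $e$ is orthogonal to $e$. If the cusp is not real, $e$ therefore lies in a unique closed chamber, and $S_e$ preserves it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
We have homeomorphisms
\[D_L/F_L\cong\HH_L/\Ot(L)=Y_L/\sigma .\]
By Proposition \ref{prop:torsion}, the properly discontinuous action of $F_L$ on $D_L$ is free. Since $D_L$ is convex, $F_L\cong\pi_1(Y_L/\sigma)$. The involution $\sigma$ has fixed points because $L$ has a root. By Lemma \ref{lem:real}, $F_L$ is free of rank $g+c$.

Let $P\subseteq F_L$ be the subgroup generated by the elements of zero entropy. A nontrivial element of zero entropy has infinite order, so it fixes a primitive isotropic vector $e$ in the closure of the positive cone. Its orbits in $D_L$ accumulate at $e$, so $e\in\D_L$. The cusp of $e$ is not real by Lemma \ref{lem:cusps}(b), since $F_L\cap W(L)$ is trivial.

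By Lemma \ref{lem:cusps}(c), $P$ is thus generated by the cyclic groups $S_e$, where $e\in\D_L$ runs over the vectors defining non-real cusps. A generator of $S_e$ represents a loop around the corresponding interior puncture of $Y_L/\sigma$. Every interior puncture occurs, because isotropic vectors can be moved into $\D_L$. As $P$ is normal, it is the normal closure of these loops. By Lemma \ref{lem:real}, $F_L/P$ is free of rank $g$.

If $L$ is a Borcherds lattice, then $P=F_L$, so $g=0$. Moreover $F_L$ is infinite and virtually abelian, so $c=1$. Conversely, if $(g,c)=(0,1)$, then $F_L\cong\ZZ$ contains a nontrivial element of zero entropy. Every symmetry has a positive power in $F_L$, so $L$ is a Borcherds lattice.
\end{proof}

\section{The lattices $U\oplus\langle-2k\rangle$}\label{sec:Lk}

\subsection{The modular curve}
We realize $L_k$ as the lattice of symmetric matrices
\[S(x,y,z)=\begin{pmatrix}kx&ky\\ ky&z\end{pmatrix},\qquad x,y,z\in\ZZ,\]
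where the square of $S$ is $\frac2k\det S=2xz-2ky^2$. The discriminant group is cyclic of order $2k$, generated by
\[S_0=\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix}.\]

We take the positive definite matrices as the positive cone. We identify $\HH_{L_k}$ with the upper half-plane by sending $S(x,y,z)$ to the solution $\tau$ of $kx\tau^2+2ky\tau+z=0$ with positive imaginary part. Every orientation-preserving isometry has the form $S\mapsto M^{T}SM$ with $M\in\SL_2(\RR)$, and it acts by $\tau\mapsto M^{-1}\tau$. The root $S(1,0,-1)$ has mirror $|\tau|^2=1/k$, and its reflection is
\[s(\tau)=\frac1{k\bar\tau}.\]

The following lemma is well known (cf. \cite[\S7]{Dol}). We include a proof because we need the exact group.

\begin{lemma}\label{lem:Gamma0}
We have $\Gamma_{L_k}=\Gamma_0(k)/\{\pm1\}$. Hence $C_{L_k}=X_0(k)$, and $\sigma$ is induced by $s$.
\end{lemma}

\begin{proof}
For $M=\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)\in\SL_2(\RR)$, the images of $S(1,0,0)$, $S(0,0,1)$ and $S_0$ are
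\[k\begin{pmatrix}\alpha^2&\alpha\beta\\ \alpha\beta&\beta^2\end{pmatrix},\qquad
\begin{pmatrix}\gamma^2&\gamma\delta\\ \gamma\delta&\delta^2\end{pmatrix},\qquad
S_0+\begin{pmatrix}\alpha\gamma&\beta\gamma\\ \beta\gamma&\beta\delta\end{pmatrix}.\]
Since $S(0,1,0)=2kS_0$, the matrix $M$ defines an element of $\Gamma_{L_k}$ if and only if
\[\alpha^2,\ \alpha\beta,\ k\beta^2,\ \delta^2,\ \beta\delta\in\ZZ
\qquad\text{and}\qquad
\gamma^2,\ \gamma\delta,\ \alpha\gamma,\ \beta\gamma\in k\ZZ .\]
These conditions hold for $M\in\Gamma_0(k)$.

Conversely, assume them. Then $\alpha\delta=1+\beta\gamma$ is an integer congruent to $1$ modulo $k$, so the integer $\alpha^2$ is prime to $k$. Both $\alpha^2\beta^2$ and $k\beta^2$ are integers, hence so is $\beta^2$. Thus the product of any two entries of $M$ is an integer. It follows that $M=\sqrt m\,M_0$, with $m$ a squarefree positive integer and $M_0$ integral. Taking determinants gives $m=1$. Finally, $k$ divides $\alpha\gamma$ and $\beta\gamma$, and $\gcd(\alpha,\beta)=1$, so $k$ divides $\gamma$.
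\end{proof}

A cusp $u/v$ of $X_0(k)$, written in lowest terms, has a well-defined \emph{denominator} $d=\gcd(v,k)$. For each $d\mid k$ there are $\varphi(\gcd(d,k/d))$ cusps of denominator $d$, and each has a representative $u/d$ with $\gcd(u,d)=1$ \cite[\S3.8]{DS}. The cusps $0$ and $\infty$ are the only ones of denominator $1$ and $k$.

\begin{proposition}\label{prop:rank}
A cusp of $X_0(k)$ of denominator $d$ is real if and only if $d^2=k$. Consequently $F_{L_k}$ is free of rank $N(k)$.
\end{proposition}

\begin{proof}
If $u/v$ has denominator $d$, then $s(u/v)=(v/d)/(uk/d)$ is in lowest terms and has denominator $k/d$. So a real cusp has $d^2=k$.

Conversely, let $d^2=k$ and $\gcd(u,d)=1$. Choose integers $x,y$ with $xu+yd=1$, and put $z=-xu^2-2yud$. Then
\[xz-ky^2=-(xu+yd)^2=-1,\]
so $S(x,y,z)$ is a root. The endpoints of its mirror are the solutions of $kx\tau^2+2ky\tau+z=0$ in $\mathbb P^1(\RR)$, and $u/d$ is one of them. The cusp is therefore real by Lemma \ref{lem:cusps}.

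Each pair of non-real cusps thus contains exactly one cusp with $d^2<k$. The rank now follows from Theorem \ref{thm:structure} and \eqref{eq:N}.
\end{proof}

\begin{remark}
Let $\nu_2$ and $\nu_3$ be the numbers of roots of $x^2+1$ and $x^2+x+1$ in $\ZZ/k\ZZ$. When the genus formula for $X_0(k)$ \cite[Chapter 3]{DS} is inserted in \eqref{eq:N}, the non-real cusps cancel:
\[N(k)=1+\frac k{12}\prod_{p\mid k}\Bigl(1+\frac1p\Bigr)-\frac{\nu_2}4-\frac{\nu_3}3-\frac{\varphi(\sqrt k)}2 .\]
The last term is omitted if $k$ is not a square.
\end{remark}

\subsection{The eta quotient}
Let $k\ge2$, and consider
\[f(\tau)=\frac{\eta(\tau)^{24}}{\eta(k\tau)^{24}}=q^{1-k}\prod_{n\ge1}\left(\frac{1-q^n}{1-q^{kn}}\right)^{24}.\]
This is a meromorphic function on $X_0(k)$ whose zeros and poles are cusps. The identities $\eta(-1/\tau)^{24}=\tau^{12}\eta(\tau)^{24}$ and $\eta(-\bar\tau)=\overline{\eta(\tau)}$ give
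\begin{equation}\label{eq:functional}
f(s(\tau))\,\overline{f(\tau)}=k^{12}.
\end{equation}
Hence $|f|=k^6$ on the real locus, and $f$ has neither a zero nor a pole at a real cusp. In particular,
\begin{equation}\label{eq:div}
\operatorname{div}(f)=(k-1)\bigl((0)-(\infty)\bigr)\quad\text{if $0$ and $\infty$ are the only non-real cusps.}
\end{equation}

We will use the following case of the standard modularity criterion for eta quotients \cite[Theorem 1.64]{Ono}. If $r$ is an integer, $24$ divides $r(k-1)$, and $k^r$ is a rational square, then $(\eta(\tau)/\eta(k\tau))^r$ is invariant under $\Gamma_0(k)$.

\begin{proof}[Proof of Theorem \ref{thm:24}]
(a) $\Rightarrow$ (b): By Theorem \ref{thm:structure} and Lemma \ref{lem:Gamma0}, $X_0(k)$ has genus zero and exactly two non-real cusps. These are $0$ and $\infty$, by Proposition \ref{prop:rank}. Let $t=q^{-1}+\cdots$ be the Hauptmodul with divisor $(0)-(\infty)$. By \eqref{eq:div} we have $t^{k-1}=f$, so $t=t_k$.

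(b) $\Rightarrow$ (c): The function field of $X_0(k)$ is $\CC(j(\tau),j(k\tau))$. So $B\,t_k=A$ for some polynomial expressions $A$ and $B\neq0$ in $j(\tau)$ and $j(k\tau)$. The $q$-expansions of $t_k$ and $j$ have rational coefficients. Applying a suitable $\QQ$-linear map $\CC\to\QQ$ to the coefficients, we may assume that $A$ and $B$ are defined over $\QQ$, with $B$ still nonzero.

Since $j\in\ZZ((q))$, the series $qt_k$ lies in the fraction field of $\ZZ[[q]]$. Its $(k-1)$-th power $q^{k-1}f$ lies in $\ZZ[[q]]$, which is a unique factorization domain. Therefore $qt_k\in\ZZ[[q]]$. The coefficient of $q$ in this series is $-24/(k-1)$.

(c) $\Rightarrow$ (a): Suppose that $k=dd'$ with $1<d,d'<k$. Then $dd'\equiv1\pmod{k-1}$. Every unit modulo a divisor of $24$ is its own inverse, so $d\equiv d'\pmod{k-1}$, and hence $d=d'$. By Proposition \ref{prop:rank}, the only non-real cusps are $0$ and $\infty$.

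The integer $r=24/(k-1)$ is even unless $k=9$ or $k=25$, so $k^r$ is always a square. By the criterion above, $t_k$ is a function on $X_0(k)$. By \eqref{eq:div} it has a single simple pole, so $X_0(k)$ has genus zero. Theorem \ref{thm:structure} now gives (a).

It remains to find the mirrors. The involution $\sigma$ exchanges the zero and the pole of $t_k$, and it has fixed points. So it is given by $t_k\mapsto a/\overline{t_k}$ for some real $a>0$. The real locus is thus a full level set of $|t_k|$, and hence of $|f|$. By \eqref{eq:functional} it is $\{|f|=k^6\}$. Lemma \ref{lem:cusps}(a) gives \eqref{eq:mirrors}.
\end{proof}

\begin{remark}
The property of $24$ used in the last implication is the one singled out by Conway and Norton \cite{CN}. The functions $t_k$ are classical Hauptmoduln. Umbral moonshine \cite{CDH} attaches them to the eight Niemeier lattices with root system $A_{k-1}^{24/(k-1)}$.
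\end{remark}

\subsection{The remaining Borcherds lattices of rank three}
Every Borcherds lattice has finite index in a Borcherds lattice containing $U$ \cite[\S4.6]{BM}. In rank $3$, this overlattice is some $L_k$ with $k-1$ dividing $24$.

\begin{corollary}\label{cor:all}
Let $L$ be a Borcherds lattice of rank $3$, and let $L_k$ be such an overlattice. Then $C_L$ has a Hauptmodul that is a root of $t_k$, and the union of the mirrors of $L$ is the set \eqref{eq:mirrors}.
\end{corollary}

\begin{proof}
We have $L\subseteq L_k\subseteq L_k^\vee\subseteq L^\vee$, so $\Ot(L)\subseteq\Ot(L_k)$. This gives a finite map $C_L\to X_0(k)$ commuting with the two involutions. The points above $0$ and $\infty$ are non-real cusps, and $C_L$ has only two of these by Theorem \ref{thm:structure}. Hence $t_k$ has a unique zero and a unique pole on $C_L$. Since $C_L$ has genus zero, $t_k$ is a power of a Hauptmodul $t_L$.

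As in the proof of Theorem \ref{thm:24}, the real locus of $C_L$ is a full level set of $|t_L|$. It maps to the real locus of $X_0(k)$, so it is $\{|f|=k^6\}$. We conclude by Lemma \ref{lem:cusps}(a).
\end{proof}

\section{Automorphisms of K3 surfaces}\label{sec:K3}

Let $X$ be a K3 surface with $L=\Pic(X)$ of rank $3$, and take $\D_L$ to be its nef cone. The transcendental lattice has odd rank, so its only Hodge isometries are $\pm1$ \cite[Corollary 3.3.5]{Huy}. The Torelli theorem \cite[Chapter 15, \S2]{Huy} then gives
\begin{equation}\label{eq:Torelli}
\Aut(X)\cong\{(h,\varepsilon)\in\Aut(\D_L)\times\{\pm1\}:\ h\text{ acts on }A_L\text{ as }\varepsilon\}.
\end{equation}
The symplectic automorphisms are those with $\varepsilon=1$, so $\Aut_s(X)\cong F_L$. The entropy of an automorphism is that of its action on $L$. Theorem \ref{thm:structure} therefore computes $\Aut_s(X)$ whenever $X$ contains a smooth rational curve.

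We need two more results. Armstrong's theorem \cite{Arm}, in the case we use, says that for a discrete group $G$ of isometries of the hyperbolic plane $\HH$, the group $\pi_1(\HH/G)$ is the quotient of $G$ by the subgroup generated by its elements of finite order. Ogg \cite{Ogg} showed that $X_0^+(p)$ has genus zero exactly for
\[p\in\{2,3,5,7,11,13,17,19,23,29,31,41,47,59,71\},\]
and observed that these are the prime divisors of the order of the Monster.

\begin{proof}[Proof of Theorem \ref{thm:K3}]
Since $k\ge2$, the cusp $\infty$ is not real, so it lies in a unique closed chamber. Choose the identification $\Pic(X)\cong L_k$ so that this chamber is the nef cone.

(a) The isometry $\iota\colon S(x,y,z)\mapsto S(x,-y,z)$ acts by $\tau\mapsto-\bar\tau$. It fixes $\infty$, so it preserves the nef cone. It acts as $-1$ on $A_{L_k}\cong\ZZ/2k\ZZ$, and $-1\ne1$ on this group. Hence \eqref{eq:Torelli} identifies $\Aut(X)$ with the subgroup $F_{L_k}\rtimes\langle\iota\rangle$ of $\Or^+(L_k)$. Now apply Proposition \ref{prop:rank}.

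(b) By Theorem \ref{thm:structure}, the quotient of $\Aut_s(X)$ by the subgroup generated by its elements of zero entropy is free of rank $g_0(k)$. It is trivial if $g_0(k)=0$ and infinite otherwise. The list of levels of genus zero is classical.

(c) Let $G=W(L_p)\rtimes\Aut(X)$. This group is generated by $\Gamma_0(p)$, $s$ and $\iota$. Its orientation-preserving subgroup is generated by $\Gamma_0(p)$ and the Fricke involution $s\iota\colon\tau\mapsto-1/(p\tau)$. Thus $\HH_{L_p}/G$ is the quotient of $X_0^+(p)$, with its single cusp removed, by the antiholomorphic involution $\iota$. The cusp is fixed by $\iota$. By Lemma \ref{lem:real}, $\pi_1(\HH_{L_p}/G)$ is free, of rank equal to the genus of $X_0^+(p)$.

Let $I\subseteq\Aut(X)$ be the subgroup generated by the involutions. By (a), every nontrivial element of finite order in $\Aut(X)$ is an involution. So every element of finite order in $G$ maps into $I$. Since $W(L_p)$ is generated by reflections, the elements of finite order in $G$ generate exactly $W(L_p)\rtimes I$. Armstrong's theorem gives
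\[\Aut(X)/I\cong\pi_1(\HH_{L_p}/G),\]
and the last assertion follows from Ogg's list.
\end{proof}

\begin{example}
For $k=13$ the group $\Aut_s(X)$ is infinite cyclic, and $X$ has zero entropy. For $k=11$ it is free of rank $2$ and is not generated by elements of zero entropy, although $\Aut(X)$ is generated by involutions. The smallest prime for which involutions do not generate is $k=37$. There $\Aut_s(X)$ is free of rank $3$, and $\Aut(X)/I\cong\ZZ$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Arm} M. A. Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. 64 (1968), 299--301.

\bibitem{BKM} S. Brandhorst, M. Kirschmer and G. Mezzedimi, \emph{Virtually abelian symmetry groups of hyperbolic lattices}, arXiv:2507.20743.

\bibitem{BM} S. Brandhorst and G. Mezzedimi, \emph{Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600.

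\bibitem{CDH} M. C. N. Cheng, J. F. R. Duncan and J. A. Harvey, \emph{Umbral moonshine and the Niemeier lattices}, Res. Math. Sci. 1 (2014), Art. 3.

\bibitem{CN} J. H. Conway and S. P. Norton, \emph{Monstrous moonshine}, Bull. London Math. Soc. 11 (1979), 308--339.

\bibitem{DS} F. Diamond and J. Shurman, \emph{A first course in modular forms}, Springer, 2005.

\bibitem{Dol} I. V. Dolgachev, \emph{Mirror symmetry for lattice polarized K3 surfaces}, J. Math. Sci. 81 (1996), 2599--2630.

\bibitem{HL} K. Hashimoto and K. Lee, \emph{Free automorphism groups of K3 surfaces with Picard number 3}, preprint.

\bibitem{Huy} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem{LMR} D. D. Long, C. Maclachlan and A. W. Reid, \emph{Arithmetic Fuchsian groups of genus zero}, Pure Appl. Math. Q. 2 (2006), 569--599.

\bibitem{Mez} G. Mezzedimi, \emph{K3 surfaces of zero entropy admitting an elliptic fibration with only irreducible fibers}, arXiv:1912.08583.

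\bibitem{Nik} V. V. Nikulin, \emph{K3 surfaces with interesting groups of automorphisms}, J. Math. Sci. 95 (1999), 2028--2048.

\bibitem{Ogg} A. P. Ogg, \emph{Automorphismes de courbes modulaires}, S\'eminaire Delange--Pisot--Poitou 16 (1974/75), Exp. 7.

\bibitem{Ono} K. Ono, \emph{The web of modularity}, CBMS Regional Conference Series 102, American Mathematical Society, 2004.

\bibitem{Yu} X. Yu, \emph{K3 surface entropy and automorphism groups}, arXiv:2211.07526.

\end{thebibliography}

\end{document}
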